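\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
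\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sectorial normalization with eigenvalues of arbitrary modulus]{Sectorial normalization of one-resonant biholomorphisms with eigenvalues of arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $1$-resonant germs of biholomorphisms of $(\C^n,0)$, $n\ge2$, whose eigenvalues need not lie on the unit circle. Under the Brjuno condition and two conditions on the formal invariants, we prove that they are conjugate to their normal form on sectorial domains covering the complement of the resonant hypersurface. This extends a theorem of Chatal and Stolovitch, who treat Diophantine eigenvalues of modulus one. We also prove a converse, which shows that the two conditions are necessary, apart from one configuration that we leave open. In dimension two we determine all the formal classes of finite order in which sectorial normalization holds.
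\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with germs of biholomorphisms
\[
F(z)=Dz+O(|z|^2),\qquad D=\diag(\lambda_1,\dots,\lambda_n),
\]
of $(\C^n,0)$, $n\ge 2$, all of whose resonances come from one monomial $u=z^\beta$. By the Poincar\'e--Dulac theorem \cite{Arn}, such a germ is formally conjugate to a map whose $j$-th component is $z_j$ times a power series in $u$. The conjugacy usually diverges. One looks instead for conjugacies that are holomorphic where $z$ lies in a polydisc and $u$ lies in a sector, and one wants enough sectors to cover all directions.

In dimension one these conjugacies always exist for parabolic germs, and they lead to the \'Ecalle--Voronin classification \cite{Eca,Vor}. For vector fields the theory is due to Martinet and Ramis \cite{MR1,MR2} in the plane and to Stolovitch \cite{Sto96} in higher dimension; see also \cite{BS,Bit}. For maps in several variables, attracting basins and Fatou coordinates on them are studied in \cite{BZ,BRS,Rep}, and flower theorems for some germs tangent to the identity are proved in \cite{LR,Mor}. Sectorial normalization of semi-hyperbolic germs of $\C^2$ is due to Voronin and Shaikhullina (Fomina) \cite{VF,Sha}. Related results on nonlinear difference equations go back to \cite{HS}.

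The closest work is that of Chatal and Stolovitch \cite{CS}. They obtain sectorial normalization in every dimension for non-degenerate germs under four assumptions: all the $|\lambda_j|$ equal $1$; $\lambda$ is Diophantine; the normal form has no terms of low order, a condition they call $(H_0)$; and certain real invariants $\nu_j$ are positive, which they call $(H_1)$.

We remove the first assumption, replace the second by the Brjuno condition, and weaken the last two to conditions $(H_0')$ and $(H_1')$ that involve the moduli of the eigenvalues (Theorem~\ref{main}). Contracting, expanding and neutral directions may all be present. For example, the theorem applies to every resonant saddle of $\C^2$ for which $u$ is not a first integral of the normal form. We then show that the remaining conditions reflect a real obstruction (Theorem~\ref{obstr}). This gives a necessary and sufficient criterion (Corollary~\ref{iff}), which covers in particular the setting of \cite{CS}.

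As in \cite{CS}, we add a variable that stands for $u$. The proof in \cite{CS} then sums along orbits, which have to stay in the polydisc. This fails as soon as some $|\lambda_j|\neq1$. We solve instead one difference equation for each monomial, by a contour integral of N\"orlund's type \cite{Nor}, on a family of polydiscs whose radii make the estimates polynomial in the degree. A Newton iteration completes the construction. The converse comes from a saddle point in the same difference equations.

\section{Main results}

Let $E_1,\dots,E_n$ be the standard basis of $\Z^n$.

\begin{defi}
A vector $\lambda\in(\C^*)^n$ is \emph{$1$-resonant} with respect to $\beta\in\N^n\setminus\{0\}$ if $\lambda^\beta=1$ and if $\lambda^Q=\lambda_j$, with $Q\in\N^n$ and $|Q|\ge2$, forces $Q\in E_j+\N\beta$. It satisfies the \emph{Brjuno condition} if
\[
\sum_{p\ge1}2^{-p}\log\frac1{\omega(2^p)}<\infty,\qquad
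\omega(d):=\min\{|\lambda^Q-\lambda_j|:\ 2\le|Q|\le d,\ \lambda^Q\ne\lambda_j\}.
\]
\end{defi}

Throughout, $\lambda$ is $1$-resonant with respect to $\beta=(\beta_1,\dots,\beta_m,0,\dots,0)$, where $\beta_1,\dots,\beta_m\ge1$, and $u=z^\beta$. It follows that $\lambda^Q=1$ only for $Q\in\N\beta$, and that the nonconstant monomials $z^Q$ with $\lambda^Q=\lambda_j$ are the $z_ju^l$, $l\ge0$. We call $Q\in\N^n$ \emph{reduced} if $u$ does not divide $z^Q$. We set
\[
\ell:=(\log|\lambda_1|,\dots,\log|\lambda_n|),\qquad \cC:=\{t\in\R_{\ge0}^n:\ \la t,\ell\ra=0\},
\]
where $\la\cdot,\cdot\ra$ is the standard bilinear pairing. Note that $\beta\in\cC$.

Let $\hat G$ be a Poincar\'e--Dulac normal form of $F$. We assume that $F$ has \emph{finite order} $k\ge 1$, meaning that $u\circ\hat G=u+Au^{k+1}+\cdots$ with $A\ne0$. This holds for the non-degenerate germs of \cite{BZ,CS}. After a dilation of $z_1$ we have $A=-1/k$. By Lemma~\ref{formal} below, $F$ is then formally conjugate to a holomorphic normal form
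\begin{equation}\label{nf}
G=D\circ\exp Y,\qquad Y=\sum_{j=1}^n\eta_j(u)\,z_j\frac{\partial}{\partial z_j},\qquad \eta(u)=\sum_{l=1}^{2k}\eta^{(l)}u^l,
\end{equation}
where $\eta^{(l)}\in\C^n$ and $\la\beta,\eta(u)\ra=-u^k/k+O(u^{k+1})$. Put $\nu:=-k\Re\eta^{(k)}\in\R^n$. Our two conditions are
\begin{gather}
\eta^{(l)}\in\C\ell\quad\text{for }1\le l<k,\tag{$H_0'$}\label{H0}\\
\text{there is }c\in\R\text{ such that }\nu_j+c\,\ell_j\ge0\text{ for all }j.\tag{$H_1'$}\label{H1}
\end{gather}

A \emph{formal conjugacy} will mean a formal map $\hat\Phi$, tangent to the identity, with $\hat\Phi\circ F=G\circ\hat\Phi$. We write $[G]$ for the set of holomorphic germs $F$ that admit one. We say that $F$ is \emph{adapted} if $F\equiv D \bmod u$. The \emph{sectorial domains} are the sets
\[
\cD(\vartheta,\alpha,\rho):=\{z\in\D_\rho^n:\ u\ne0,\ |\arg u-\vartheta|<\alpha/k\},\qquad 0<\alpha<\pi,\quad 0<\rho\le1,
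\]
where $\D_\rho$ is the disc of radius $\rho$ centered at $0$.

\begin{defi}
A formal series or map $\hat\Phi$ is \emph{transversally formal} if there is a polydisc $P$ centered at $0$ such that, for every $N$, we have $\hat\Phi\equiv\Phi_N\bmod u^N$ with $\Phi_N$ holomorphic on $P$. A holomorphic map $\Psi$ on a sectorial domain $\cD\Subset P$ is \emph{asymptotic} to $\hat\Phi$ if $\Psi-\Phi_N=O(u^N)$ on $\cD$ for every $N$. It is \emph{flat} if it is asymptotic to $0$.
\end{defi}

\begin{defi}
A \emph{conjugacy on $\cD$} is a holomorphic map $\Psi:\cD\to\C^n$ with $\Psi\circ F=G\circ\Psi$ on $\cD\cap F^{-1}(\cD)$. A germ $F\in[G]$ is \emph{sectorially normalizable} if, after a holomorphic change of coordinates tangent to the identity, it is adapted and, for every $\vartheta\in\R$, some $\cD(\vartheta,\alpha,\rho)$ carries a conjugacy asymptotic to a formal one.
\end{defi}

\begin{thm}[Sectorial normalization]\label{main}
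Assume that $\lambda\in(\C^*)^n$ satisfies the Brjuno condition and that $G$ satisfies \eqref{H0} and \eqref{H1}. Let $F\in[G]$. A holomorphic change of coordinates tangent to the identity makes $F$ adapted, and every formal conjugacy $\hat\Phi$ is then transversally formal. Suppose that
\begin{enumerate}
\item[(i)] $\vartheta\in\frac{\pi}{2k}\Z$ and $\alpha<\frac\pi2$, or
\item[(ii)] $\ell=0$, $\vartheta\in\frac\pi k\Z$ and $\alpha<\pi$.
\end{enumerate}
Then, for $\rho$ small enough, there is an injective conjugacy on $\cD(\vartheta,\alpha,\rho)$ asymptotic to $\hat\Phi$. In particular $F$ is sectorially normalizable.
\end{thm}

\begin{rem}
Theorem~2.4 of \cite{CS} is the part of case (ii) in which $\lambda$ is Diophantine, $\nu_j>0$ for all $j$, and $\alpha<3\pi/4$. Indeed, their hypotheses give $\eta^{(l)}=0$ for $l<k$, and their $\nu_j$ are ours by Lemma~\ref{formal}. Their Diophantine condition implies the Brjuno condition, because subtracting multiples of $\beta$ from $Q$ does not change $\lambda^Q$. Finally, their polynomial normal form is an adapted germ of $[G]$. Applying Theorem~\ref{main} to it and composing, one gets conjugacies to that normal form.
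\end{rem}

The converse needs no arithmetic hypothesis. We fix a polydisc $P$ centered at $0$ on which $G$ is holomorphic and bounded. Let $H^\infty(P)$ be the Banach space of bounded holomorphic functions on $P$.

\begin{thm}[Obstruction]\label{obstr}
Assume that there is $t\in\cC$ such that $\la t,\nu\ra<0$, or $\la t,\eta^{(l)}\ra\ne0$ for some $l<k$. Then there is a direction $\vartheta$ with the following property. Let $N\ge2k+2$. For all $f$ in a dense $G_\delta$ subset of $H^\infty(P)^n$, the germ $F=G+u^Nf$ belongs to $[G]$, and no domain $\cD(\vartheta,\alpha,\rho)$ carries a conjugacy of the form $H+O(u^{k+1})$ with $H$ a holomorphic germ tangent to the identity. Such a germ $F$ is not sectorially normalizable.
\end{thm}

For instance, this applies to $G(z)=\big(z_1/(1+z_1),\,\lambda_2z_2(1+z_1)\big)$ with $\lambda_2$ any irrational rotation. Here $\ell=0$ and $\nu=(1,-1)$.

\begin{cor}\label{iff}
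Let $\lambda$ satisfy the Brjuno condition. Assume that \eqref{H0} holds, as it does when $k=1$, or that $\ell$ has at most one nonzero entry, or that $\ell$ has entries of both signs. Then all the germs of $[G]$ are sectorially normalizable if and only if \eqref{H0} and \eqref{H1} hold.
\end{cor}

\begin{cor}\label{dim2}
Let $n=2$. If $\ell\ne0$, all the germs of $[G]$ are sectorially normalizable. If $\ell=0$, this is so if and only if $\lambda$ satisfies the Brjuno condition, $\eta=O(u^k)$ and $\nu_1,\nu_2\ge0$.
\end{cor}

\begin{rem}
Two questions remain open for $n\ge3$. First, suppose that at least two eigenvalues are off the unit circle, all on the same side, and that \eqref{H0} fails. We do not decide this case unless Theorem~\ref{obstr} applies. Second, we do not know whether the Brjuno condition is necessary. It is used only in Proposition~\ref{prep}.
\end{rem}

\subsection{Notations}\label{not}
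We write $a\asymp b$ if $a/b$ lies between two positive constants. A \emph{shrinking} of $\cD(\vartheta,\alpha,\rho)$ is obtained by decreasing $\alpha$ by an arbitrarily small amount and then taking $\rho$ small enough. Since $\alpha$ ranges over an open interval in Theorem~\ref{main}, finitely many shrinkings do no harm.

The normal form reads $G_j(z)=\Lambda_j(u)z_j$, and $u\circ G=g(u):=u\Lambda(u)^\beta$. On a sector in the $u$-plane we choose a primitive
\[
V(u)=\int\frac{du}{u\la\beta,\eta(u)\ra}=u^{-k}(1+o(1)).
\]
It is a coordinate on every sector of opening less than $2\pi/k$ and small radius. Let $\theta(V)\in\C^n$ be a primitive of $\eta(u(V))$ with respect to $V$. Since $YV=1$, we have
\begin{equation}\label{fatou}
V\circ g=V+1,\qquad \Lambda_j(u)=\lambda_je^{\theta_j(V+1)-\theta_j(V)}.
\end{equation}
Finally, $\Delta(\alpha,R):=\{V\in\C:\ |\arg(V-R)|<\alpha\}$.

\section{Preparation}

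The first lemma is a variant of the formal classification in \cite{BZ} and \cite[Section~3]{CS}.

\begin{lemma}\label{formal}
A germ of order $k$ with $A=-1/k$ is formally conjugate to a germ $G$ of the form \eqref{nf}, with $\eta_j=\log\big(\hat G_j/(\lambda_jz_j)\big)+O(u^{k+1})$. Every holomorphic germ with the same jet of order $2k|\beta|+1$ as $G$ belongs to $[G]$.
\end{lemma}

\begin{proof}
We have $D^{-1}\circ\hat G=\exp\hat Y$ for a unique formal vector field $\hat Y$ of order at least $2$. By uniqueness $\hat Y$ is invariant under $D$, so $\hat Y=\sum\hat\eta_j(u)z_j\partial/\partial z_j$ with $\hat\eta(0)=0$. Its flow acts on $u$ as the flow $u_s$ of $u\la\beta,\hat\eta\ra\,\partial/\partial u$. Hence $\la\beta,\hat\eta\ra=-u^k/k+\cdots$ and
\[
\log\frac{\hat G_j}{\lambda_jz_j}=\int_0^1\hat\eta_j(u_s)\,ds=\hat\eta_j(u)+O(u^{k+1}).
\]
Let $\eta$ be the truncation of $\hat\eta$ at degree $2k$.

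The forms $du/(u\la\beta,\hat\eta\ra)$ and $dV$ have the same polar part, so the first has a primitive $\hat V=V+O(u)$. The formal implicit function theorem gives $v(u)=u+O(u^{k+2})$ with $V(v)=\hat V$. This means that $\hat Yv=v\la\beta,\eta(v)\ra$.

Since $\eta_j(v)-\hat\eta_j(u)=O(u^{k+1})$ and $\hat Yu$ has order $k+1$ in $u$, there are series $h_j(u)$ with $h_j(0)=0$ and $\hat Yh_j=\eta_j(v)-\hat\eta_j$. The series $\la\beta,h\ra-\log(v/u)$ vanishes at $0$ and is killed by $\hat Y$, so it is zero. Thus $T_j:=z_je^{h_j(u)}$ satisfies $T^\beta=v$ and $\hat YT_j=\eta_j(T^\beta)T_j$. As $T$ commutes with $D$, it conjugates $\hat G$ to $G$.

If $F$ and $G$ have the same jet of order $2k|\beta|+1$, the Poincar\'e--Dulac procedure does not alter that jet. The truncation of $\hat\eta$ is then the given $\eta$.
\end{proof}

\begin{lemma}\label{jordan}
Let $L\ge1$ and $F\equiv G\bmod u^L$. Let $H$ be a formal map tangent to the identity with $H\circ F\equiv G\circ H\bmod u^L$. Then $H_j\equiv z_j(1+h_j(u))\bmod u^L$, where $h_j$ is a polynomial of degree less than $L$ and $h_j(0)=0$. In particular, if $F$ is adapted, every formal conjugacy satisfies $\hat\Phi\equiv\id\bmod u$.
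\end{lemma}

\begin{proof}
The map $\varphi\mapsto\varphi\circ H$ from $\C[[z]]$ to $\C[[z]]/(u^L)$ intertwines the operators of composition with $G$ on the two spaces. On jets of any finite order, $Y$ is nilpotent and commutes with composition with $D$. So the semisimple part of composition with $G$ is composition with $D$. A map that intertwines two endomorphisms also intertwines their semisimple parts. Hence $H_j\circ D\equiv\lambda_jH_j\bmod u^L$, and $1$-resonance gives the claim. The last assertion is the case $L=1$.
\end{proof}

We use the following theorem of Stolovitch \cite[Theorem~2.1]{Sto15}, for one germ and the ideal $(u)$. \emph{If $\lambda$ satisfies the Brjuno condition and the Poincar\'e--Dulac normal forms of $F$ are congruent to $D$ modulo $u$, then a holomorphic change of coordinates tangent to the identity makes $F$ congruent to $D$ modulo $u$.} The second hypothesis is automatic here.

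\begin{prop}\label{prep}
Let $\lambda$ satisfy the Brjuno condition. Every $F\in[G]$ is adapted in suitable holomorphic coordinates. If $F$ is adapted, every formal conjugacy $\hat\Phi$ is transversally formal.
\end{prop}

\begin{proof}
The first assertion is the theorem just quoted. Let $F$ be adapted. Then $F^\beta=ua$ with $a(0)=1$. Let $P$ be a polydisc on which $F$ is holomorphic and $a$ has no zero. Let $\cA$ be the ring of power series that converge on both $P$ and $D(P)$. By Taylor's formula at $Dz$, if $\varphi\in\cA$, then $\varphi\circ F$ is congruent to an element of $\cO(P)$ modulo any power of $u$. We also need the following fact.

\smallskip
$(*)$ \emph{Let $\mu\in\{1,\lambda_1,\dots,\lambda_n\}$ and $h\in\cO(P)$. If a formal series satisfies $\hat\varphi\circ D-\mu\hat\varphi\equiv h\bmod u$, then it is congruent modulo $u$ to an element of $\cA$.}
\smallskip

Indeed, let $\varphi$ and $h'$ be the sums of the reduced terms of $\hat\varphi$ and $h$. Their Taylor coefficients satisfy $(\lambda^Q-\mu)\varphi_Q=h'_Q$. For all but finitely many reduced $Q$, the Brjuno condition gives $|\lambda^Q-\mu|\ge e^{-o(|Q|)}$; for $\mu=1$, multiply by $\lambda_1$ to see this. So $\varphi\in\cO(P)$, and $\varphi\circ D=\mu\varphi+h'\in\cO(P)$. This proves $(*)$.

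By Lemma~\ref{jordan}, $\hat v:=\hat\Phi^\beta=u\hat b$ with $\hat b(0)=1$. We have
\begin{equation}\label{conjform}
\hat v\circ F=g(\hat v),\qquad\hat\Phi_j\circ F=\Lambda_j(\hat v)\hat\Phi_j.
\end{equation}
The first equation gives $\log\hat b\circ D-\log\hat b\equiv-\log a\bmod u$. By $(*)$, $\hat b$ is congruent modulo $u$ to a unit $b$ of $\cA$. Put $v_1=ub$, so that $v_1\circ F\equiv v_1\equiv\hat v\bmod u^2$.

We show by induction on $N\ge1$ that
\[
\hat\Phi_j=\Phi_{N,j}+v_1^N\hat\varphi_j,\qquad\hat v=v_N+v_1^{N+1}\hat\varphi_0,
\]
with $\Phi_{N,j},v_N\in\cA$ and formal series $\hat\varphi_0,\dots,\hat\varphi_n$. For $N=1$ take $\Phi_1=\id$. Substituting in \eqref{conjform}, we get
\begin{align*}
v_1^N(\hat\varphi_j\circ D-\lambda_j\hat\varphi_j)&\equiv\Lambda_j(v_N)\Phi_{N,j}-\Phi_{N,j}\circ F&&\bmod u^{N+1},\\
v_1^{N+1}(\hat\varphi_0\circ D-\hat\varphi_0)&\equiv g(v_N)-v_N\circ F&&\bmod u^{N+2}.
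\end{align*}
Since $u$ divides $v_N$, we may replace $\Lambda_j$ and $g$ by Taylor polynomials. The right-hand sides are therefore congruent to elements of $\cO(P)$. These are divisible by $u^N$ and $u^{N+1}$ respectively, hence by $v_1^N$ and $v_1^{N+1}$ in $\cO(P)$. By $(*)$, each $\hat\varphi_j$ is congruent modulo $u$ to an element of $\cA$. This completes the induction.
\end{proof}

\section{Sectorial normalization}

Theorem~\ref{main} follows from Proposition~\ref{prep} and the next statement, which has no arithmetic hypothesis.

\begin{thm}\label{free}
Assume \eqref{H0} and \eqref{H1}. Let $F$ be adapted and let $\hat\Phi$ be a transversally formal conjugacy. In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{main}, for $\rho$ small enough, there is an injective conjugacy on $\cD(\vartheta,\alpha,\rho)$ asymptotic to $\hat\Phi$.
\end{thm}

If $k\vartheta\equiv\pi\bmod2\pi$, we replace $F$ and $G$ by their inverses and rotate $z_1$ so that $u$ turns by $\pi/k$. This changes $\ell$ into $-\ell$ and $\eta(u)$ into $-\eta(e^{i\pi/k}u)$. It preserves $\nu$ and the hypotheses. So we may assume that $k\vartheta\equiv0$ or $\pm\pi/2\bmod2\pi$.

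\subsection{Functions on sectorial domains}

Let $H$ be a germ of biholomorphism with $H^\beta=ub$ and $b(0)=1$. Then $H$ and $H^{-1}$ map a shrinking of any sectorial domain $\cD$ into $\cD$. This applies to adapted germs, and to germs tangent to the identity that are congruent to it modulo $u$.

\begin{lemma}\label{inv}
Let $\cD$ be a sectorial domain.
\begin{enumerate}
\item If $\Psi=\id+O(u^2)$ is holomorphic on $\cD$, then $\Psi$ maps a shrinking of $\cD$ injectively into $\cD$, and the image contains another shrinking.
\item A holomorphic germ that is $O(u^N)$ on $\cD$ is divisible by $u^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|z_j|\ge|u|$ for $j\le m$. So there is $c>0$ such that, for $z$ in a shrinking, the ball of center $z$ and radius $c|u|$ lies in $\cD$, and $|u|$ varies on it by a factor at most $2$. Cauchy's inequalities give $d\Psi-I=O(u)$ on the ball of half that radius. Since $\Psi$ moves points by $O(u^2)$, the claims follow from the contraction principle on these balls.

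(2) For $j\le m$, fix nonzero values of the other coordinates and let $z_j$ tend to $0$ along a ray in $\cD$. This shows that the germ is divisible by $z_j^{N\beta_j}$.
\end{proof}

The compact group $\T=\{\zeta\in(S^1)^n:\ \zeta^\beta=1\}$ acts on every sectorial domain by multiplication. Let $d\zeta$ be its Haar probability measure. The second part of the next lemma is \cite[Lemma~4.7]{MR2}. We prove it with the estimate on tori used in \cite[Section~5.2]{CS}.

\begin{lemma}\label{fourier}
Let $\varphi$ be holomorphic on $\cD=\cD(\vartheta,\alpha,\rho)$. For $Q\in\N^n$ there is a holomorphic function $\varphi_Q$ on the sector $u(\cD)$ such that
\[
\int_\T\varphi(\zeta z)\zeta^{-Q}\,d\zeta=\varphi_Q(u)z^Q.
\]
If $\varphi$ is flat, then $\varphi(z)=\tilde\varphi(z^\beta,z)$ near $0$, where $\tilde\varphi(v,z)$ is holomorphic for $|\arg v-\vartheta|<\alpha/k$ and $v,z$ small, and is $O(v^N)$ for every $N$, uniformly in $z$.
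\end{lemma}

\begin{proof}
On $\cD\cap(\C^*)^n$, the integral divided by $z^Q$ is holomorphic and $\T$-invariant. The tangent spaces of the $\T$-orbits span those of the fibers of $u$ over $\C$, so this function is locally constant on the fibers. The quotient of a fiber by $\T$ is convex in the coordinates $\log|z_j|$. Hence the function depends only on $u$.

The characters of $\T$ form the group $\Z^n/\Z\beta$. A class with a negative entry of index $j>m$ contributes nothing to the Fourier series of $\varphi$, because $\varphi$ is holomorphic across $z_j=0$. Every other class has exactly one reduced representative.

Let $Q$ be reduced, and pick $s\le m$ with $Q_s<\beta_s$. Fix $\varrho<\rho$ and let $|v|\le\varrho^{|\beta|}$. On the orbit where $z^\beta=v$ and $|z_j|=\varrho$ for $j\ne s$, we have $|z_s|\le\varrho$ and $|z^Q|\ge|v|\varrho^{|Q|}$. Thus
\[
|\varphi_Q(v)|\le|v|^{-1}\varrho^{-|Q|}\sup_{z^\beta=v}|\varphi|.
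\]
The sum $\tilde\varphi(v,z)=\sum\varphi_Q(v)z^Q$ over the reduced $Q$ has the required properties for $z\in\D_{\varrho/2}^n$.
\end{proof}

\subsection{Reduction to a flat perturbation}

By Lemma~\ref{jordan}, the holomorphic germ $\Phi_2$ is tangent to the identity and congruent to it modulo $u$. Using it as a change of coordinates, we may assume that $\hat\Phi=\id+\sum_{l\ge2}\varphi_l(z)u^l$, with all the $\varphi_l$ holomorphic on one polydisc.

Fix $\alpha_1$ with $\max(\alpha,3\pi/4)<\alpha_1<\pi$. The Borel--Ritt theorem with parameters \cite{Ram} gives a holomorphic map of $(v,z)$ having the expansion $z+\sum\varphi_l(z)v^l$ as $v\to0$ in $|\arg v-\vartheta|<\alpha_1/k$, uniformly for small $z$. Setting $v=z^\beta$, we obtain a map $\Phi$ asymptotic to $\hat\Phi$ on some $\cD(\vartheta,\alpha_1,\rho)$.

For every $N$, the map $\Phi_N\circ F-G\circ\Phi_N$ is divisible by $u^N$. So $\Phi\circ F-G\circ\Phi$ is flat on a shrinking. By Lemma~\ref{inv}, on a further shrinking,
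\[
G_*:=\Phi\circ F\circ\Phi^{-1}=G+K,\qquad G_*^\beta=g(u)+K_0,
\]
with $K$ and $K_0$ flat. Using Lemma~\ref{fourier}, we define
\[
\cG(v,z)=\big(g(v),(\Lambda_j(v)z_j)_j\big),\qquad\cF=\cG+(\tilde K_0,\tilde K).
\]
Then $\cG^{-1}\circ\cF-\id$ is flat in $v$, uniformly in $z$, and
\begin{equation}\label{graph}
\cF(z^\beta,z)=\big(G_*(z)^\beta,G_*(z)\big).
\end{equation}

\subsection{Choice of the domains}

Conditions \eqref{H0} and \eqref{H1} allow us to write
\[
\eta(v)=\tau(v)\,\ell-\gamma v^k+O(v^{k+1}),\qquad\sigma:=\Re\gamma=\frac{\nu+c\ell}{k}\in\R_{\ge0}^n.
\]
Here $\gamma\in\C^n$, and $\tau$ is a scalar polynomial with $\tau(0)=0$ whose coefficient of $v^k$ is $c/k$. We use the coordinate $V=V(v)$ of Section~\ref{not}. Let $X(V)$ be a primitive of $1+\tau(v(V))$, and put $x=\Re X$. Then $\ell_jV+\theta_j=\ell_jX-\gamma_j\log V+O(1)$.

Put $y_j=z_je^{-\ell_jV-\theta_j(V)}$ and $\mu_j=\lambda_j/|\lambda_j|$. By \eqref{fatou}, in the coordinates $(V,y)$ the map $\cG$ becomes
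\[
\cL(V,y)=(V+1,\mu_1y_1,\dots,\mu_ny_n).
\]
We choose a region $\Delta$ and a real function $\delta$ on it as follows.
\begin{enumerate}
\item[(a)] In case (i) with $k\vartheta\equiv\mp\pi/2$: $\Delta=\{\pm\Im V>R_0\}$ and $\delta=\pm\Im V$.
\item[(b)] In case (i) with $k\vartheta\equiv0$: $\Delta=\Delta(3\pi/4,R_0)$ and $\delta=x$.
\item[(c)] In case (ii): $\Delta=\Delta(\alpha_2,R_0)$ with $\max(\alpha,\pi/2)<\alpha_2<\alpha_1$, and $\delta=\dist(\cdot,\partial\Delta)$.
\end{enumerate}
We take $R_0\ge4$ so large that $\cF$ is defined over $\Delta$ and that, on $\overline\Delta$,
\[
|V|\ge1,\qquad|X'-1|\le1/10,\qquad|X-V|\le|V|/10.
\]

For $R\ge2R_0$ let $\Omega_R=\{V\in\Delta:\ \delta(V)>R\}$. In all three cases $\delta\le2|V|$, and $x$ and $\delta$ are locally $2$-Lipschitz. Moreover
\begin{equation}\label{mono}
x(V+1)\ge x(V)+9/10,\qquad\delta(V+1)\ge\delta(V).
\end{equation}
In case (b) we have $x\le1.1R_0$ on $\partial\Delta$. So for $t\ge2R_0$ the level set $\Gamma_t=\{x=t\}$ is the graph of a function of $\Im V\in\R$, with slope at most $1/9$. In all cases the unit disc around a point of $\Omega_R$ lies in $\Delta$.

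For a small $\rho_1>0$ we set
\[
r_0=1,\qquad r_j(V)=\rho_1e^{-\ell_jx(V)}\delta(V)^{\sigma_j},\qquad|\xi|_V=\max_{0\le j\le n}\frac{|\xi_j|}{r_j(V)}\quad(\xi\in\C^{n+1}).
\]
For $R\ge2R_0+1$ and $0\le s\le1$ we define
\[
\cU_s=\{(V,y):\ V\in\Omega_{R-s},\ |y_j|<e^sr_j(V)\text{ for }1\le j\le n\}.
\]
The definition of $y_j$ gives
\begin{equation}\label{compare}
|z_j|\asymp\rho_1\,\frac{|y_j|}{r_j(V)}\Big(\frac{\delta(V)}{|V|}\Big)^{\sigma_j}.
\end{equation}
Since $\sigma_j\ge0$, we can fix $\rho_1$ so that $\cF$ is defined on $\cU_1$ for every $R$.

The functions $\log r_j$ are locally Lipschitz on $\Omega_{2R_0}$, with a uniform constant. Hence there is $c_0>0$, independent of $R$, such that for $0<h\le s\le 1$,
\begin{equation}\label{ball}
\zeta=(V,y)\in\cU_{s-h},\quad|\xi|_V\le c_0h\quad\Longrightarrow\quad\zeta+\xi\in\cU_s.
\end{equation}
We take $c_0$ so small that $|V|$, $\delta$ and the $r_j$ vary by a factor at most $2$ on each of these balls.

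For a holomorphic map $f=(f_0,\dots,f_n):\cU_s\to\C^{n+1}$ let
\[
\|f\|_{s,N}=\sup_{\cU_s}\,|V|^2\,\delta(V)^N\,|f(V,y)|_V.
\]
Write $\cF=\cL\circ(\id+f)$ in the coordinates $(V,y)$. The map $\id+f$ changes $V$ and $z$ by flat amounts, and $\ell+\theta'$ is bounded. By \eqref{compare}, $|f_j|/r_j$ is at most $|V|^{\sigma_j}$ times a flat function. Therefore
\begin{equation}\label{small}
\text{for every $N$, the norm $\|f\|_{1,N}$ is finite and tends to $0$ as $R\to\infty$.}
\end{equation}

\subsection{The linear difference equations}

\begin{lemma}\label{scalar}
Let $R'\ge2R_0$, $\kappa\in[0,2\pi)$, $M\ge0$ and $a\in\R$, with $a=0$ in case \textup{(c)}. Let $f$ be holomorphic on $\Omega_{R'}$, with $|f|\le B|V|^{-2}e^{ax}\delta^{-M}$. Then the equation
\begin{equation}\label{diff}
\varphi(V)-e^{i\kappa}\varphi(V+1)=f(V)
\end{equation}
has a holomorphic solution on $\Omega_{R'}$ such that
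\[
|\varphi|\le CB(1+|a|+M)\,e^{ax}\delta^{-M}.
\]
The constant $C$ is absolute, and $\varphi$ does not depend on $B$ or $M$.
\end{lemma}

\begin{proof}
We may take $B=1$. The sum of $|V+p|^{-2}$ over the integers $p$ with $V+p\in\Delta$ is bounded by an absolute constant.

If $a\le0$, we take $\varphi(V)=\sum_{p\ge0}e^{ip\kappa}f(V+p)$, and the estimate follows from \eqref{mono}. If $a>0$ in case (a), we take $\varphi(V)=-\sum_{p<0}e^{ip\kappa}f(V+p)$. Here $\delta$ is constant and $x$ decreases along the backward orbit.

There remains case (b) with $a>0$. Let
\[
\cK(Z)=\frac{e^{i\kappa Z}}{e^{2\pi iZ}-1}.
\]
Its residue at $p\in\Z$ is $e^{ip\kappa}/(2\pi i)$, and $e^{i\kappa}\cK(Z-1)=\cK(Z)$. Since $0\le\kappa<2\pi$, we have $|\cK(Z)|\le C/\min(1,\dist(Z,\Z))$. Given $V$, choose $t>R'$ such that $\Gamma_t$ avoids $V+\Z$. Orient $\Gamma_t$ upwards and set
\begin{equation}\label{formula}
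\varphi(V)=\sum_{\substack{p\ge0\\x(V+p)<t}}e^{ip\kappa}f(V+p)-\sum_{\substack{p<0\\V+p\in\Omega_t}}e^{ip\kappa}f(V+p)-\int_{\Gamma_t}\cK(Z-V)f(Z)\,dZ.
\end{equation}
Both sums are finite.

Replace $t$ by $t'>t$. The difference of the two sums increases by the sum of the terms $e^{ip\kappa}f(V+p)$ with $t<x(V+p)<t'$. The integral increases by the same amount, by the residue theorem, since $f=O(|Z|^{-2})$ between the two curves. So \eqref{formula} does not depend on $t$, and it defines a holomorphic function on $\Omega_{R'}$. Taking $t>x(V+1)$, we see that it solves \eqref{diff}.

We now choose $t$ to get the estimate. The function $w(t)=e^{at}t^{-M}$ is convex on $[R',\infty)$ and attains its minimum there at some $t_0$. Let $\epsilon=1/(2+2a+2M)$. The numbers $x(V+p)$ are at least $9/10$ apart. So one of the two values $t=t_0+\epsilon/2$ and $t=t_0+\epsilon$ is at distance at least $\epsilon/4$ from all of them. For that value, $\dist(\Gamma_t,V+\Z)\ge\epsilon/8$. As $|(\log w)'|\le a+M$, we also have
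\[
w(t)\le2w(t_0)\le2w(x(V)).
\]
The integral in \eqref{formula} is thus at most
\[
C\epsilon^{-1}w(t)\int_{\Gamma_t}|Z|^{-2}|dZ|\le C'\epsilon^{-1}w(x(V)).
\]
In each term of the sums, $x(V+p)$ lies between $x(V)$ and $t$. By convexity $w(x(V+p))\le2w(x(V))$, so the sums are at most $Cw(x(V))$.
\end{proof}

Put $\mu_0=1$ and $\ell_0=\sigma_0=0$, and fix an integer $N_0\ge\max_j\sigma_j$. The constants below do not depend on $R$, $s$ or $h$.

\begin{prop}\label{linear}
Let $0<h<s\le1$, and let $\|f\|_{s,N}$ be finite for all $N$. There is a holomorphic map $\varphi:\cU_{s-h}\to\C^{n+1}$ such that
\begin{equation}\label{homol}
\varphi_j-\mu_j^{-1}\varphi_j\circ\cL=f_j\quad\text{on }\cU_{s-h}\cap\cL^{-1}(\cU_{s-h}),\qquad 0\le j\le n,
\end{equation}
and such that $|\varphi|_V\le C_Nh^{-n-1}\|f\|_{s,N}\,\delta^{-N}$ for every $N\ge N_0$.
\end{prop}

\begin{proof}
Expand $f_j=\sum_{Q\in\N^n}f_{j,Q}(V)y^Q$. Cauchy's inequalities give
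\[
|f_{j,Q}|\le\|f\|_{s,N}\,e^{-s|Q|}\,|V|^{-2}\,r_jr^{-Q}\delta^{-N},\qquad r=(r_1,\dots,r_n).
\]
The function $r_jr^{-Q}\delta^{-N}$ is a constant multiple of $e^{ax}\delta^{-M}$, with
\[
a=\la Q,\ell\ra-\ell_j,\qquad M=N+\la Q,\sigma\ra-\sigma_j\ge0.
\]
Apply Lemma~\ref{scalar} with $e^{i\kappa}=\mu_1^{Q_1}\cdots\mu_n^{Q_n}/\mu_j$. We get a solution $\varphi_{j,Q}$, the same for all $N$, with
\[
|\varphi_{j,Q}(V)y^Q|\le C_N(1+|Q|)e^{-h|Q|}\,\|f\|_{s,N}\,r_j\delta^{-N}\quad\text{on }\cU_{s-h}.
\]
It remains to sum over $Q$.
\end{proof}

\subsection{Construction of the conjugacy}

We use Newton's method, as in the classical proof of Siegel's theorem \cite{Arn}.

\begin{prop}\label{newton}
For $R$ large enough there is a holomorphic map $\cH:\cU_0\to\cU_1$ such that $\cH\circ\cF=\cL\circ\cH$ on $\cU_0\cap\cF^{-1}(\cU_0)$ and $|\cH-\id|_V=O(\delta^{-N})$ for every $N$.
\end{prop}

\begin{proof}
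\textbf{One step.} Let $f$ be as in Proposition~\ref{linear}, with $4h<s$, and put $\varepsilon=\|f\|_{s,N_0}$. Let $\varphi$ be the solution and put $\psi=\varphi-f$. Equation \eqref{homol} says that
\begin{equation}\label{twist}
\cL\circ(\id+\psi)=(\id+\varphi)\circ\cL\quad\text{on }\cU_{s-h}\cap\cL^{-1}(\cU_{s-h}).
\end{equation}
In the norms $|\cdot|_V$, the maps $\varphi$ and $\psi$ are bounded by $Ch^{-n-1}\varepsilon$ on $\cU_{s-h}$. By \eqref{ball} and Cauchy's inequalities, their differentials are bounded by $Ch^{-n-2}\varepsilon$ on $\cU_{s-2h}$.

Assume that $h^{-n-2}\varepsilon$ is below a small fixed constant. By the contraction principle on the balls of \eqref{ball}, $\id+\varphi$ is injective on $\cU_{s-3h}$ and its image contains $\cU_{s-4h}$. Also, the segment from $\zeta\in\cU_{s-3h}$ to $\zeta+f(\zeta)$ lies in $\cU_{s-2h}$. So we can define $f^+$ on $\cU_{s-4h}$ by
\[
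f^+\circ(\id+\varphi)=\psi\circ(\id+f)-\psi.
\]
This is equivalent to
\begin{equation}\label{step}
(\id+f^+)\circ(\id+\varphi)=(\id+\psi)\circ(\id+f).
\end{equation}
The mean value inequality gives, for every $N$,
\begin{equation}\label{tame}
\|f^+\|_{s-4h,N}\le C_Nh^{-n-2}\,\|f\|_{s,N_0}\,\|f\|_{s,N}.
\end{equation}

\textbf{Iteration.} Let $s_p=\frac12+2^{-p-1}$ and $h_p=2^{-p-4}$, so that $s_{p+1}=s_p-4h_p$. Start from $f^0=f$ and put $f^{p+1}=(f^p)^+$. Denote the corresponding maps by $\varphi^p$ and $\psi^p$. The numbers $\varepsilon_p=\|f^p\|_{s_p,N_0}$ satisfy $\varepsilon_{p+1}\le C2^{(n+2)p}\varepsilon_p^2$. By \eqref{small}, $\varepsilon_0$ is as small as we wish. By induction, $\varepsilon_p\le\varepsilon_0^{(3/2)^p}$ and every step is allowed. Moreover $\sum h_p^{-n-1}\varepsilon_p$ is as small as we wish.

For fixed $N$, the factor $C_Nh_p^{-n-2}\varepsilon_p$ in \eqref{tame} tends to $0$. Hence
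\begin{equation}\label{allN}
\sum_ph_p^{-n-1}\|f^p\|_{s_p,N}<\infty\quad\text{for every }N.
\end{equation}

\textbf{Passage to the limit.} By \eqref{ball}, the maps
\[
\cH_p=(\id+\varphi^p)\circ\cdots\circ(\id+\varphi^0),\qquad\cH'_p=(\id+\psi^p)\circ\cdots\circ(\id+\psi^0)
\]
send $\cU_{1/4}$ into $\cU_{1/2}$, and $\id+f$ sends $\cU_0$ into $\cU_{1/4}$. They converge on $\cU_{1/4}$ to holomorphic maps $\cH$ and $\cH'$. By \eqref{allN}, $|\cH-\id|_V=O(\delta^{-N})$ for every $N$.

From \eqref{step} we get $(\id+f^{p+1})\circ\cH_p=\cH_p'\circ(\id+f)$ on $\cU_0$, and so $\cH=\cH'\circ(\id+f)$. From \eqref{twist}, by induction on $p$, we get $\cL\circ\cH'=\cH\circ\cL$ on $\cU_{1/4}\cap\cL^{-1}(\cU_{1/4})$. Since $\cF=\cL\circ(\id+f)$, these two identities give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Take $\alpha'$ slightly larger than $\alpha$. In each of the cases (a), (b), (c), we have $\delta\asymp|V|$ for small $v$ with $|\arg v-\vartheta|<\alpha'/k$. By \eqref{compare}, $\cU_0$ contains the product of such a sector and a polydisc in $z$. On this product, in the coordinates $(v,z)$, the map $\cH-\id$ is flat in $v$, uniformly in $z$.

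Write $\cH(z^\beta,z)=(\Psi_0(z),\Psi_1(z),\dots,\Psi_n(z))$. By \eqref{graph}, on a shrinking,
\[
\Psi_0\circ G_*=g(\Psi_0),\qquad\Psi_j\circ G_*=\Lambda_j(\Psi_0)\Psi_j\quad(1\le j\le n).
\]
As $g(v)=v\Lambda(v)^\beta$, the function $J=\Psi_1^{\beta_1}\cdots\Psi_m^{\beta_m}/\Psi_0$ is invariant under $G_*$. Since division by $u$ preserves flatness, $J-1$ is flat. Replace $\Psi_1$ by $J^{-1/\beta_1}\Psi_1$, using the principal root. The equations still hold, and now $\Psi=(\Psi_1,\dots,\Psi_n)$ satisfies $\Psi^\beta=\Psi_0$. Thus $\Psi\circ G_*=G\circ\Psi$, and $\Psi-\id$ is flat.

On a shrinking, $\Psi\circ\Phi$ conjugates $F$ to $G$ and is asymptotic to $\hat\Phi$. It is injective by Lemma~\ref{inv}.
\end{proof}

\section{Obstructions to sectorial normalization}

\subsection{Proof of Theorem~\ref{obstr}}

All the germs $F_f=G+u^Nf$ belong to $[G]$, by Lemma~\ref{formal}. We use Baire's theorem, as is customary in divergence proofs.

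\textbf{Choice of the direction.} By hypothesis,
\begin{equation}\label{bad}
\la t,\eta(u)\ra=bu^l+O(u^{l+1}),\qquad\text{with $l<k$ and $b\ne0$, or $l=k$ and $\Re b>0$.}
\end{equation}
Replacing $t$ by $t-s\beta$, $s\ge0$, adds $su^k/k+O(u^{k+1})$ to the left-hand side, so it preserves \eqref{bad}. Take $s=\min_{j\le m}t_j/\beta_j$. After renumbering, we then have $t\in\cC$ and $t_1=0$.

For $q\in\N$ let $Q=Q(q)=(\lfloor qt_j\rfloor)_j$, so that $Q_1=0$. Write $\lambda^Q=e^{\xi_q}$ with $\Im\xi_q\in[2\pi,4\pi)$. The real part $\la Q-qt,\ell\ra$ of $\xi_q$ is bounded. From now on $q$ runs through a sequence along which $\xi_q\to\xi\ne0$. Choose $u_0$ with $bu_0^l=-\xi$, and put $\vartheta=\arg u_0$.

\textbf{A countable family of closed sets.} For a large integer $M$ let $\cD_M=\cD(\vartheta,1/M,1/M)$. Let $\cX_M$ be the set of those $f$ for which $F_f$ has a conjugacy $\Psi$ on $\cD_M$ with
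\begin{equation}\label{XM}
|\Psi_j-z_j(1+h_j(u))|\le M|u|^{k+1},\qquad1\le j\le n,
\end{equation}
where the $h_j$ are polynomials of degree at most $k$, vanishing at $0$, with coefficients of modulus at most $M$. Such maps $\Psi$ are bounded by $(k+2)/M$. By Montel's theorem, $\cX_M$ is closed.

Suppose that $F_f$ has a conjugacy $H+O(u^{k+1})$ on some $\cD(\vartheta,\alpha,\rho)$. Then $H\circ F_f\equiv G\circ H\bmod u^{k+1}$, by Lemma~\ref{inv}(2). By Lemma~\ref{jordan}, $f\in\cX_M$ for $M$ large. So it suffices to show that each $\cX_M$ has empty interior.

Assume that $f_*$ is an interior point of $\cX_M$. Let $F_*$ be the corresponding germ, $\Psi_*$ its conjugacy, and $H_*=(z_j(1+h_j(u)))_j$ the polynomial map in \eqref{XM}.

\textbf{The perturbation.} Put $\varepsilon_q=e^{-C_1q}$, with $C_1$ so large that $\varepsilon_q\sup_P|H_*^Q|\to0$. Let $F_q$ be obtained from $F_*$ by multiplying its first component by $1+e_q$, where
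\[
e_q=\varepsilon_qu^NH_*^Q.
\]
Then $F_q=F_{f_q}$ with $f_q\to f_*$. For large $q$, the germ $F_q$ therefore has a conjugacy $\Psi_q$ as in \eqref{XM}.

In the rest of this step, the shrinkings do not depend on $q$, and $o(1)$ tends to $0$ with $u$, uniformly in $z$ and $q$. Since $|z_j|\ge|u|$ for $j\le m$, we have $\Psi_q^\beta=u(1+O(u))$. So $\chi_q=V(\Psi_q^\beta)$ is holomorphic on a shrinking of $\cD_M$, and
\[
\chi_q\circ F_q=\chi_q+1,\qquad\chi_q=u^{-k}(1+o(1)).
\]
Cauchy's inequality in the variable $\log z_1$ gives $z_1\,\partial\chi_q/\partial z_1=-k\beta_1u^{-k}(1+o(1))$ on a further shrinking. Integrating from $F_*(z)$ to $F_q(z)$, we obtain
\[
\chi_q\circ F_*-\chi_q-1=\chi_q\circ F_*-\chi_q\circ F_q=k\beta_1u^{-k}e_q\,(1+o(1)).
\]

Apply Lemma~\ref{inv}(1) to $H_*^{-1}\circ\Psi_*$. It shows that $\Psi_*$ has an inverse $\Theta$ on a shrinking, with $F_*\circ\Theta=\Theta\circ G$ and $H_*\circ\Theta=\id+O(u^{k+1})$. The function $\phi_q=\chi_q\circ\Theta-V(u)$ is $O(u^{-k})$ uniformly in $q$, and on a last shrinking
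\begin{equation}\label{coh}
\phi_q\circ G-\phi_q=k\beta_1\varepsilon_qu^{N-k}(H_*\circ\Theta)^Q(1+o(1)).
\end{equation}

\textbf{One Fourier coefficient.} Let $c_q$ be the coefficient $(\phi_q)_Q$ of Lemma~\ref{fourier}, viewed as a function of $V$. We compute it on the $\T$-orbits where $|z_2|=\cdots=|z_n|=\varrho$, for a small fixed $\varrho$. Since $Q_1=0$,
\begin{equation}\label{upper}
|c_q(V)|\le C|V|\varrho^{-|Q|}.
\end{equation}

Put $T=q^{k/l}$ and $V=Tu_0^{-k}W$. We let $W$ range over a thin open convex sector $\Sigma$ around $\R_{>0}$. From now on, limits are taken as $q\to\infty$, locally uniformly in $W\in\Sigma$. We have
\[
u=q^{-1/l}u_0W^{-1/k}(1+o(1)),
\]
so $q|u|^{k+1}\to0$. Hence $(H_*\circ\Theta)^Q=z^Q(1+o(1))$ on the chosen orbits.

Let $\Xi_q(V)=\xi_qV+\la Q,\theta(V)\ra+\text{const}$, with the constant chosen so that $\Xi_q$ vanishes at $W=1$. By \eqref{fatou}, $G(z)^Q=z^Qe^{\Xi_q(V+1)-\Xi_q(V)}$. Since $G$ commutes with $\T$, equation \eqref{coh} yields
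\begin{equation}\label{mode}
(e^{\Xi_q}c_q)(V+1)-(e^{\Xi_q}c_q)(V)=k\beta_1\varepsilon_qu^{N-k}e^{\Xi_q(V)}(1+o(1)).
\end{equation}

\textbf{The saddle point.} By \eqref{bad} and the choice of $u_0$,
\[
\Xi_q'(V)=\xi_q+\la Q,\eta(u)\ra\longrightarrow\xi\,(1-W^{-l/k}).
\]
So $S_q(W):=T^{-1}\Xi_q(V)$ converges to the function $S$ with $S(1)=0$ and $S'(W)=\xi u_0^{-k}(1-W^{-l/k})$. This function has a nondegenerate critical point at $1$.

We choose a segment $I=\{1+s\mathbf e:\ s_-\le s\le s_+\}\subset\Sigma$, with $s_-<0<s_+$ and $|\mathbf e|=1$, such that
\[
\Re\big(\mathbf e^2S''(1)\big)<0,\qquad\Re S<0\ \text{ on }I\setminus\{1\}.
\]
Let $d>0$ be the smaller of the two values of $-\Re S$ at the ends of $I$. If $l<k$, we take any short segment with these properties. If $l=k$, then $S(W)=b(\log W-W+1)$ with $\Re b>0$. So $\Re S$ tends to $-\infty$ at both ends of $\R_{>0}$. In that case we take $I\subset\R_{>0}$ so long that
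\[
d>C_2:=C_1+(t_1+\cdots+t_n)\log(1/\varrho).
\]

By Hurwitz's theorem, $S_q$ has a critical point $W_q\to1$. Let $I_q=I+W_q-1$. There is $c_1>0$ such that, for large $q$,
\[
\Re\big(S_q(W_q+s\mathbf e)-S_q(W_q)\big)\le-c_1s^2\qquad(s_-\le s\le s_+).
\]
Rescaling $s$ by $\sqrt T$ and using dominated convergence, we get
\begin{equation}\label{laplace}
\sqrt T\,e^{-TS_q(W_q)}\int_{I_q}W^{1-N/k}e^{TS_q(W)}(1+o(1))\,dW\longrightarrow\mathbf e\int_\R e^{\mathbf e^2S''(1)s^2/2}\,ds\ne0.
\end{equation}

Now integrate \eqref{mode} over the segment $[V_-,V_+]$ that corresponds to $I_q$. By \eqref{laplace}, and since $S_q(W_q)\to0$, the right-hand side has modulus $\varepsilon_qe^{o(T)}$. By Cauchy's theorem, the left-hand side equals
\[
\int_{V_+}^{V_++1}e^{\Xi_q}c_q\,dV-\int_{V_-}^{V_-+1}e^{\Xi_q}c_q\,dV.
\]
By \eqref{upper}, its modulus is at most $\varrho^{-|Q|}e^{-dT+o(T)}$. Comparing the two sides, we find
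\[
dT\le C_2q+o(T).
\]
If $l<k$, this is impossible because $T/q\to\infty$. If $l=k$, it is impossible because $T=q$ and $d>C_2$. Hence $\cX_M$ has empty interior.

\textbf{Other coordinates.} It remains to prove the last assertion. Suppose that $F_f$ is sectorially normalizable, by means of a change of coordinates $H_1$. Let $\Psi$ be the conjugacy in the direction $\vartheta$ for $H_1\circ F_f\circ H_1^{-1}$, and let $\hat\Phi$ be its expansion. Both $\hat\Phi$ and $\hat\Phi\circ H_1$ are formal conjugacies of adapted germs. By Lemma~\ref{jordan} both are congruent to the identity modulo $u$, and so is $H_1$. Then $\Psi\circ H_1$ is a conjugacy for $F_f$ on some $\cD(\vartheta,\alpha,\rho)$, of the form $\Phi_{k+1}\circ H_1+O(u^{k+1})$. Thus $f$ belongs to one of the sets $\cX_M$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{iff}]
The two conditions are sufficient by Theorem~\ref{main}. Conversely, suppose that all the germs of $[G]$ are sectorially normalizable. By Theorem~\ref{obstr}, for every $t\in\cC$ we have $\la t,\nu\ra\ge0$, and $\la t,\eta^{(l)}\ra=0$ for $l<k$.

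By Farkas' lemma the dual cone of $\cC$ is $\R_{\ge0}^n+\R\ell$. This gives \eqref{H1}.

If $\ell$ has at most one nonzero entry, then $\cC$ spans $\ell^\perp$. The same holds if $\ell$ has entries of both signs, since $\cC$ then contains a vector with positive entries. In both cases $\eta^{(l)}$ annihilates $\ell^\perp$ for $l<k$, which is \eqref{H0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dim2}]
Let $\ell\ne0$. Then $\beta^\perp=\C\ell$ in $\C^2$, which gives \eqref{H0}. Also $\cC=\R_{\ge0}\beta$ and $\la\beta,\nu\ra=1$, which gives \eqref{H1} by Farkas' lemma. Finally $|\la Q,\ell\ra|\to\infty$ along the reduced $Q$. So $\omega$ is bounded away from zero, and Theorem~\ref{main} applies.

Let $\ell=0$. By Corollary~\ref{iff}, we only have to show that the Brjuno condition is necessary. Since $\beta_1\ge1$, $\lambda_2$ is not a root of unity. If $\mu=\lambda^Q/\lambda_j\ne1$, then $\mu^{\beta_1}=\lambda_2^d$ with $|d|\le|\beta|(|Q|+1)$. So either $\mu$ is a nontrivial $\beta_1$-th root of unity, or $d\ne0$ and $|\mu-1|\ge|\lambda_2^d-1|/\beta_1$. Therefore, if $\lambda$ fails the Brjuno condition, the rotation number of $\lambda_2$ is not a Brjuno number.

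By Yoccoz's theorem \cite{Yoc}, the germ $w\mapsto\lambda_2w+w^2$ is then not linearizable. A polynomial change of variable turns it into a non-linearizable germ $\varphi(w)=\lambda_2w+O(w^{2k|\beta|+2})$. Put
\[
F(z)=G(z)+\big(0,\ \varphi(z_2)-\lambda_2z_2\big).
\]
Then $F\in[G]$ by Lemma~\ref{formal}, and $F(0,w)=(0,\varphi(w))$.

If $F$ were adapted in some coordinates tangent to the given ones, there would be a holomorphic curve $c(w)=wE_2+O(w^2)$ with $F(c(w))=c(\lambda_2w)$. Since $\lambda_2^q\notin\{\lambda_1,\lambda_2\}$ for $q\ge2$, this equation has only one formal solution of that form. It is $(0,\hat h(w))$, where $\hat h$ is the formal linearization of $\varphi$, and it diverges. So $F$ is not sectorially normalizable.
\end{proof}

\end{document}
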